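\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}

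\title{Integration of Lie systems by quadratures\\ from $n$ particular solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and statement of the theorems}

A Lie system on an $n$-dimensional manifold $M$ is a system of differential equations
\begin{equation}
\dot x=\sum_{\alpha=1}^r b_\alpha(t)X_\alpha(x)\,,\label{lie}
\end{equation}
where the vector fields $X_\alpha$ are a basis of a finite-dimensional Lie algebra $\fg$. The reduction theorem of Ramos' thesis \cite[Section 2.5]{Ram}, see also \cite{CGR}, uses a particular solution on a homogeneous space $G/H$ to reduce the problem to a Lie system in $H$. In this way, the solutions starting from $x_1,\dots,x_m$ reduce (\ref{lie}) to the joint isotropy algebra
$$
\fg_{x_1,\dots,x_m}=\{X\in\fg\mid X(x_1)=\dots=X(x_m)=0\}\,.
$$
If this algebra is solvable, only quadratures remain to be done.

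The theorem does not say how many solutions are needed to get there. For the Riccati equation one is enough, as Euler knew. But for fixed $n\geq2$ the dimension $r$ can be arbitrarily large, and then so is the number $m$ of solutions in a superposition rule, by Lie's inequality $r\leq mn$. We will show that integration by quadratures never requires more than $n$ solutions.

\begin{theorem}\label{main}
Let $\fg$ be a finite-dimensional Lie algebra of smooth vector fields on a connected manifold $M$ of dimension $n\geq1$. For every $x_1$ in a dense open subset of $M$ there are points $x_2,\dots,x_n$, arbitrarily close to $x_1$, such that $\fg_{x_1,\dots,x_n}$ is solvable. Therefore, whatever the functions $b_\alpha$, the general solution of {\rm(\ref{lie})} is obtained by quadratures from the $n$ solutions starting from these points.

If $n\geq2$, then $n-1$ points are enough, unless near $x_1$ the vector fields are equivalent to one of the following algebras:
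\begin{itemize}
\item[(i)] the projective algebra $\fsl(n+1,\R)$ on $\R P^n$;
\item[(ii)] the affine algebra $\R^n\rtimes\fgl(n,\R)$, or its subalgebra $\R^n\rtimes\fsl(n,\R)$, on $\R^n$;
\item[(iii)] the conformal algebra $\fso(n+1,1)$ on the sphere $S^n$, with $n\geq3$.
\end{itemize}
On each of these spaces there are coefficients $b_\alpha$ for which no set of $n-1$ solutions gives the general solution by quadratures.
\end{theorem}

No transitivity or analyticity is assumed. In general the points have to be chosen: for $n\geq3$, the number of \emph{generic} solutions needed has no bound in terms of $n$ (Example~\ref{nongeneric}). More can be said in two situations. We call a transitive algebra \emph{primitive} if its isotropy subalgebra is maximal, and we write $\ell(\fa)$ for the rank of a Levi subalgebra of $\fa$.

\begin{theorem}\label{refine}
{\rm(a)} If $\fg$ is transitive, and either primitive or semisimple, then $\fg_{x_1,\dots,x_n}$ is solvable on a dense open subset of $M^n$.

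{\rm(b)} For a complex Lie algebra of holomorphic vector fields on a connected complex manifold, the first assertion of Theorem~\ref{main} holds with $1+\ell(\fg_{x_1})$ points.
\end{theorem}

Since the bound $n$ makes no reference to the Lie algebra, one may ask whether the system needs to be of Lie type at all. For algebraic systems it does not.

Let $k$ be a countable algebraically closed differential field of characteristic zero. Consider a system $\dot x=f(x)$ in $n\geq1$ unknowns, with $f$ rational over $k$. Solutions are taken in a saturated differentially closed field $\cU\supset k$ of cardinality $2^{\aleph_0}$, with field of constants $C$. A solution is \emph{generic over} $K\supset k$ if it has transcendence degree $n$ over $K$; when $K=k$ we just call it generic. For $A\subset\cU$, let $\cL(A)$ be the smallest algebraically closed differential subfield which contains $A$ and $C$, and contains $y$ whenever it contains $\dot y$ or $\dot y/y$. Its elements are those obtained from $A$ by quadratures.

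\begin{theorem}\label{general}
Suppose that, for some countable differential field $K\supset k$, a solution generic over $K$ belongs to $\cL(K)$. Then there are solutions $x_1,\dots,x_n$, each of them generic, such that every generic solution belongs to $\cL(k,x_1,\dots,x_n)$.

If $n\geq2$, then $n-1$ solutions are enough, unless a generic solution is interalgebraic, over the algebraic closure of $kC$, with a solution of a projective Riccati equation, that is, of a Lie system for $\fsl(n+1)$ on $n$-dimensional projective space.
\end{theorem}

Thus, whenever some auxiliary functions, independent of the constants of integration, make a system of order $n$ integrable by quadratures, $n$ of its own solutions do as well. The hypothesis is clearly necessary. The proof uses only that the differential field generated by a generic solution has transcendence degree $n$, so it covers implicit systems too.

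Some words about earlier work are in order. The reduction method goes back to Lie and Vessiot; for its relation with differential Galois theory see \cite{BM}. The counts of particular solutions that we know concern \emph{trivial} joint isotropy, which is the condition for a superposition rule \cite{CGM}. Boutin \cite{Bou} shows that it is reached with finitely many points if the action is locally effective on subsets. Winternitz and collaborators \cite{AHW,SW} find superposition rules for indecomposable systems, among them the projective and conformal Riccati equations. Burness, Guralnick and Saxl \cite{BGS} compute, almost always exactly, the number of points for primitive actions of simple algebraic groups; most cases of Lemma~\ref{parabolic} could be read from their tables. Freitag and Moosa \cite{FM} bound the degree of generic transitivity of an algebraic group by $n+2$, and this has been applied to the number of independent solutions of a differential equation \cite{FLLN}. From \cite{FM} we take the idea of proving a bound for group actions through the primitive case and carrying it to differential equations by means of binding groups. We do not know of a previous bound in terms of $n$ for the integration by quadratures of an arbitrary Lie system.

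Section~\ref{notation} fixes the notation, and Section~\ref{primitive} treats primitive and semisimple algebras. Theorems~\ref{main} and~\ref{refine} are proved in Sections~\ref{tower} and~\ref{extremal}, and Theorem~\ref{general} in Section~\ref{nonlie}. We end with examples and comments.

\section{Notation and basic definitions}\label{notation}

Let $G$ be the simply connected group of $\fg$, acting locally on $M$. The solutions of (\ref{lie}) are $x(t)=g(t)x(0)$, where $\dot g g^{-1}=a(t)$, $g(0)=e$, and $a(t)$ is the curve in $\fg$ determined by the $b_\alpha$. Suppose that the solutions $x_j(t)$ starting from $x_1,\dots,x_m$ are known. The map $g\mapsto(gx_1,\dots,gx_m)$ has constant rank, so the implicit function theorem gives a curve $u(t)$ in $G$ with $u(0)=e$ and $u(t)x_j=x_j(t)$. By the reduction theorem, $g(t)=u(t)h(t)$, where
\begin{equation}
\dot h h^{-1}=\Ad(u^{-1})\big(a-\dot u u^{-1}\big)\in\fg_{x_1,\dots,x_m}\,.\label{red}
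\end{equation}
If this algebra is solvable, (\ref{red}) is integrated by quadratures with the Wei--Norman method \cite{WN}, \cite[Section 2.4]{Ram}. This is the meaning of the conclusion of Theorem~\ref{main}. The construction is local in $t$ in general, and global when the vector fields are complete.

A \emph{pair} $(\fg,\fh)$ consists of a real or complex finite-dimensional Lie algebra and a subalgebra. Its \emph{core} is the largest ideal of $\fg$ contained in $\fh$. The pair is \emph{effective} if the core is zero, and \emph{primitive} if $\fh$ is a maximal proper subalgebra. For elements of a connected group $G$ with Lie algebra $\fg$ we put
$$
\fh(g_1,\dots,g_m)=\Ad(g_1)\fh\cap\dots\cap\Ad(g_m)\fh\,,
$$
and we call the tuple \emph{good} if this algebra is solvable modulo the core.

Let $q(\fg,\fh)$ be the least $m\geq1$ such that there are good tuples $(e,g_2,\dots,g_m)$ arbitrarily close to $(e,\dots,e)$. Let $\sigma(\fg,\fh)$ be the least $m\geq1$ such that the good tuples contain a dense open subset of $G^m$. Both numbers depend only on the quotient of the pair by its core. By left translation, $q\leq\sigma$.

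The algebra $\fh(g_1,\dots,g_m)$ is the kernel of a matrix depending analytically on the $g_j$. Where the rank is maximal, the kernel is spanned by vectors whose entries are minors, so solvability is expressed by analytic identities. Hence $\sigma\leq m$ as soon as the good tuples contain a non-empty open subset of $G^m$, and $\sigma$ does not change under complexification.

\begin{lemma}\label{core}
Let $(\fg,\fh)$ be a pair and $\fs$ a semisimple subalgebra with $[\fs,\fg]\subset\fh$. Then $\fs$ lies in the core.
\end{lemma}

\begin{proof}
By complete reducibility, $\fg$ is the sum of $[\fs,\fg]$ and the centralizer of $\fs$. Both normalize the subalgebra generated by $[\fs,\fg]$. This subalgebra is therefore an ideal, and it lies between $\fs$ and $\fh$.
\end{proof}

The next lemma, an infinitesimal form of Thurston's stability theorem \cite{Thu}, allows us to dispense with analyticity.

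\begin{lemma}\label{stability}
Under the hypotheses of Theorem~\ref{main}, the core of $(\fg,\fg_x)$ is solvable for all $x$ in a dense open subset of $M$.
\end{lemma}

\begin{proof}
Fix a Levi subalgebra of $\fg$. A non-solvable ideal of $\fg$ contains one of its finitely many simple ideals. So it is enough to prove that the set $Z$ of common zeros of a simple subalgebra $\fs$ has empty interior.

Let $Y_1,\dots,Y_p$ be a basis of $\fs$. Each $Y_i$ is a linear combination of the brackets $[Y_j,Y_l]$. In a chart we have, for some constant $c$,
$$
\max_i|Y_i(y)|\leq c\,\max_i|DY_i(y)|\,\max_i|Y_i(y)|\,.
$$
At a point in the closure of the interior of $Z$ all the $DY_i$ vanish, and the inequality forces the $Y_i$ to vanish nearby. The interior of $Z$ is thus open and closed. It is not $M$, so it is empty.
\end{proof}

\section{Primitive and semisimple Lie systems}\label{primitive}

We say that a pair is \emph{split} if $\fg=\fh\oplus W$ with $[\fh,W]\subset W$. An effective primitive pair is split, or else $\fg$ is semisimple and $\fh$ is parabolic. In fact, if $\fg$ has a non-zero Abelian ideal $W$, then $\fh+W=\fg$ by maximality, and $\fh\cap W$ is an ideal, hence zero. If $\fg$ is semisimple, a maximal subalgebra is parabolic or reductive in $\fg$ \cite[Chap.~VIII, \S10]{Bki}, and in the second case the pair is split.

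\begin{lemma}\label{split}
Let $(\fg,\fh)$ be an effective split pair of codimension $n\geq1$. Then $\fh$ acts faithfully on $W$, and for small $w\in W$,
\begin{equation}
\fh\cap\Ad(\exp w)\fh=\{\xi\in\fh\mid[\xi,w]=0\}\,.\label{lin}
\end{equation}
Moreover, $\sigma(\fg,\fh)\leq n$.
\end{lemma}

\begin{proof}
The kernel of the action on $W$ is an ideal of $\fg$, so it vanishes. With $\varphi(z)=(1-e^{-z})/z$ we have $\Ad(\exp(-w))\xi=\xi+\varphi(\ad w)[\xi,w]$. For small $w$, the operator $\varphi(\ad w)$ maps $W$ isomorphically onto a complement of $\fh$, and (\ref{lin}) follows.

Take small linearly independent vectors $w_2,\dots,w_n$. The algebra $\fh(e,\exp w_2,\dots,\exp w_n)$ annihilates a hyperplane of $W$, so it is solvable. Multiplying these tuples on the left by a common element of $G$, and each entry on the right by an element of $\exp\fh$, we get an open set of good tuples.
\end{proof}

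\begin{lemma}\label{parabolic}
Let $\fg$ be complex simple and $\fh$ a maximal parabolic subalgebra of codimension $n$. Then $\sigma(\fg,\fh)\leq n$. Moreover $\sigma(\fg,\fh)\leq n-1$, unless the pair is that of $\fsl(n+1)$ or $\fsp(n+1)$ acting on $\C P^n$, or that of $\fso(n+2)$ acting on the quadric of dimension $n\geq3$.
\end{lemma}

\begin{proof}
Consider first the three families. The stabilizer of $n$ independent lines of $\C^{n+1}$ preserves a complete flag. For the quadric, $n$ generic null lines span a non-degenerate subspace of $\C^{n+2}$. Their stabilizer acts diagonally on it, and through $\fso(2)$ on its orthogonal complement. So $\sigma\leq n$ in these cases.

In general, let $\ft\subset\fh$ be a Cartan subalgebra, of dimension $l$, and let $\omega_i$ be the fundamental weight defining $\fh$. Each $\lambda$ in the Weyl orbit of $\omega_i$ defines the conjugate $\ft\oplus\bigoplus_{(\alpha,\lambda)\geq0}\fg_\alpha$ of $\fh$. Suppose that $\lambda_1,\dots,\lambda_\tau$ in the orbit are such that every root is negative on one of them. Then the corresponding conjugates intersect in $\ft$. The nilpotent cone is closed, so for all nearby tuples the intersection has no non-zero nilpotent element. It contains no copy of $\fsl(2)$, and hence is solvable. Therefore $\sigma\leq\tau$. We have to achieve $\tau<n$ outside the three families.

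For $\fsl(N)$ we have $n=i(N-i)$, and the orbit is indexed by the subsets of $\mathbb Z/N\mathbb Z$ with $i$ elements. Take the $N$ cyclic intervals. Given $a\neq b$, one of them contains $a$ and not $b$, as required. We have $N<n$ if $N\geq5$ and $2\leq i\leq N-2$. The other cases are projective spaces and the quadric of dimension four.

For the remaining types we use Steinitz's theorem \cite{DGK}: if $0$ is interior to the convex hull of a subset of $\R^l$, it is interior to the convex hull of at most $2l$ of its points. The Weyl orbit spans $\R^l$ and has sum zero, so we can take $\tau\leq2l$. Now
$$
n=\tfrac12\, i(4l-3i+1)\ \text{ for }B_l,\ C_l\,,\qquad
n=\tfrac12\, i(4l-3i-1)\ \text{ for }D_l,\ i\leq l-2\,,
$$
and $n=l(l-1)/2$ for the last two nodes of $D_l$. For $G_2,F_4,E_6,E_7,E_8$ the least values of $n$ are $5,15,16,27,57$. Both nodes of $B_2=C_2$, and the three extreme nodes of $D_4$, belong to the three families. Outside the families, therefore, $n>2l$ with only the following exceptions.

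For $B_3$ and $C_3$ with $i=3$ we have $n=6$. The orbit is the set of vertices of a cube, and we take an inscribed regular tetrahedron. For the last two nodes of $D_5$ we have $n=10$. Up to scale and a diagram automorphism, the orbit contains $(-1,\dots,-1)$ and the five permutations of $(-1,1,1,1,1)$. These six points are the vertices of a simplex with $0$ in its interior.
\end{proof}

\begin{proposition}\label{generic}
Let $(\fg,\fh)$ be a real or complex effective pair of codimension $n\geq1$. If it is primitive, or if $\fg$ is semisimple, then $\sigma(\fg,\fh)\leq n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{split} and complexification, we may assume that $\fg$ is complex semisimple. If it is simple, we enlarge $\fh$ to a maximal subalgebra and apply Lemma~\ref{split} or~\ref{parabolic}.

In general, let $\fg_j$ be the simple ideals of $\fg$, and let $\fh_j$ and $\fa_j$ be the projections to $\fg_j$ of $\fh$ and of a generic $\fa=\fh(e,g_2,\dots,g_n)$. We must see that each $\fa_j$ is solvable. If $\fh_j\neq\fg_j$ this follows from the simple case, since $\fh_j$ has codimension at most $n$.

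Suppose $\fh_j=\fg_j$. Exactly one simple ideal $\fs$ of a Levi subalgebra of $\fh$ projects non-trivially to $\fg_j$. As $\fg_j\not\subset\fh$, it also projects non-trivially to another $\fg_i$. The kernel of $\fh\to\fg_i$ does not contain $\fs$, so its image in $\fg_j$ is a solvable ideal, hence zero. There is then a surjective homomorphism $\psi:\fh_i\to\fg_j$ with $\xi_j=\psi(\xi_i)$ for all $\xi\in\fh$. If $\fh_i\neq\fg_i$, then $\fa_j=\psi(\fa_i)$ is solvable. If $\fh_i=\fg_i$, then $\psi$ is an isomorphism and $n\geq\dim\fg_j\geq3$. In this case the condition $\xi\in\fh(e,g_2)$ forces $\xi_j$ to be fixed by a generic inner automorphism of $\fg_j$, so $\fa_j$ is Abelian.
\end{proof}

This proves Theorem~\ref{refine}(a). Indeed, in the transitive case all the pairs $(\fg,\fg_x)$ are conjugate and effective, and the local action parametrizes a neighbourhood of each point of $M^n$ by an open subset of $G^n$.

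\section{Reduction of a general Lie system to quadratures}\label{tower}

A general pair is built from primitive ones. Each of these requires one point fewer than Proposition~\ref{generic} gives, because the base point can be shared by all of them.

\begin{proposition}\label{chain}
Let $(\fg,\fh)$ be a real or complex pair of codimension $n\geq1$, and let $\fh=\fk_0\subset\fk_1\subset\dots\subset\fk_s=\fg$ be a chain of subalgebras, each maximal in the next. Then
$$
q(\fg,\fh)\leq n-s+1\leq n\,.
$$
\end{proposition}

\begin{proof}
We show first that, for $\fh\subset\fk\subset\fg$,
\begin{equation}
q(\fg,\fh)-1\leq\big(q(\fg,\fk)-1\big)+\big(q(\fk,\fh)-1\big)\,.\label{sub}
\end{equation}
Join a good tuple for $(\fg,\fk)$ and a good tuple for $(\fk,\fh)$, both near the identity and both starting with $e$, which is counted once. Let $\fa$ be the intersection of the corresponding conjugates of $\fh$, and $\fs$ a Levi subalgebra of $\fa$. Since the two tuples are good, $\fs$ lies in the cores of $(\fg,\fk)$ and $(\fk,\fh)$. Hence $[\fs,\fg]\subset\fk$ and $[\fs,\fk]\subset\fh$. By complete reducibility,
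$$
[\fs,\fg]=[\fs,[\fs,\fg]]\subset\fh\,.
$$
By Lemma~\ref{core}, $\fs$ lies in the core of $(\fg,\fh)$. The joined tuple is therefore good, which proves (\ref{sub}).

Let $d_i=\dim\fk_i/\fk_{i-1}$. Proposition~\ref{generic} gives $q(\fk_i,\fk_{i-1})\leq d_i$, and then $q(\fg,\fh)\leq1+\sum(d_i-1)=n-s+1$.
\end{proof}

Now let $x_1$ be as in Lemma~\ref{stability}, and put $\fh=\fg_{x_1}$. If $\fh=\fg$, then $\fg$ is solvable and there is nothing to prove. Otherwise, Proposition~\ref{chain} gives a good tuple $(e,g_2,\dots,g_n)$ as close to the identity as we wish. The points $x_j=g_jx_1$ have joint isotropy algebra $\fh(e,g_2,\dots,g_n)$, which is solvable because the core is. This proves the first part of Theorem~\ref{main}.

Theorem~\ref{refine}(b) follows in the same way from the next result.

\begin{proposition}
For a complex effective pair, $q(\fg,\fh)\leq1+\ell(\fh)$.
\end{proposition}

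\begin{proof}
It is enough to find, for each non-solvable subalgebra $\fa\subset\fh$, elements $g$ arbitrarily close to $e$ with $\ell(\fa\cap\Ad(g)\fh)<\ell(\fa)$. Recall that $\ell$ does not increase on passing to a subalgebra. It decreases strictly on passing to a proper subalgebra which contains a Borel subalgebra $\mathfrak b$ of $\fa$, that is, a maximal solvable one. We will place $\fa\cap\Ad(g)\fh$ inside such a subalgebra.

Take a chain as in Proposition~\ref{chain}. By Lemma~\ref{core}, a Levi subalgebra of $\fa$ acts non-trivially on some $\fk_i/\fk_{i-1}$. So $\fa$ has non-solvable image in the effective quotient $(\fg',\fh')$ of $(\fk_i,\fk_{i-1})$. We choose $g$ in the subgroup generated by $\fk_i$, and use that $\fa\cap\Ad(g)\fh\subset\fa\cap\Ad(g)\fk_{i-1}$.

Suppose that $(\fg',\fh')$ is split. The $\fa$-module $W$ has an irreducible subquotient $W_1/W_2$ of dimension at least two. Take a small $w\in W_1$ whose class is an eigenvector of $\mathfrak b$. The stabilizer in $\fa$ of the line through this class is proper and contains $\mathfrak b$. By (\ref{lin}), a lift of $\exp w$ will do.

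Otherwise $\fg'$ is simple and $G'/H'$ is a flag variety. Let $R\subset H'$ be minimal among the parabolic subgroups of $G'$ whose Lie algebra contains the image of $\fa$. It is not a Borel subgroup, so its Levi factor has a root $\alpha$. Some weight in the Weyl orbit defining $G'/H'$ is negative on $\alpha$. The $R$-orbit of the corresponding point of $G'/H'$ maps equivariantly onto a flag variety $Y$ of that Levi factor, with $\dim Y>0$.

Choose $y\in Y$ fixed by $\mathfrak b$. By minimality of $R$, it is not fixed by $\fa$. The stabilizer in $\fa$ of any point of the fibre over $y$ is contained in that of $y$. This fibre is stable under a Borel subgroup of $G'$ contained in $H'$, whose only fixed point in $G'/H'$ is the base point. By Borel's fixed point theorem, the base point is in the closure of the fibre. This gives the required elements $g$.
\end{proof}

\section{Lie systems which need $n$ particular solutions}\label{extremal}

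\begin{proposition}\label{list}
Let $(\fg,\fh)$ be an effective pair of codimension $n\geq2$ with $q(\fg,\fh)=n$. If it is real, it is one of the pairs {\rm(i)--(iii)} of Theorem~\ref{main}. If it is complex, it is the complexification of one of the pairs {\rm(i)}, {\rm(ii)}.
\end{proposition}

\begin{proof}
By Proposition~\ref{chain} the pair is primitive.

Suppose first that it is split, and regard $\fh$ as a subalgebra of $\fgl(W)$. By (\ref{lin}), the annihilator in $\fh$ of every subspace $U$ of codimension two is not solvable. Its action on $W/U$ has Abelian kernel, so a Levi subalgebra of it maps isomorphically onto $\fsl(W/U)$. By complete reducibility, this Levi subalgebra is $\fsl(U')$ for some complement $U'$ of $U$. Hence, for each non-zero linear form $\phi$ vanishing on $U$, the algebra $\fh$ contains an operator $v\otimes\phi$ with $v\in\ker\phi$ and $v\notin U$.

Fix $\phi$. The vectors $v\in\ker\phi$ with $v\otimes\phi\in\fh$ form a subspace which lies in no hyperplane $U$ of $\ker\phi$, so it is the whole $\ker\phi$. These operators span $\fsl(W)$ as $\phi$ varies. Thus $\fh$ is $\fsl(W)$ or $\fgl(W)$. The $\fh$-module $\Lambda^2W$ is then irreducible and does not occur in $\fh\oplus W$. Therefore $[W,W]=0$, and we are in case (ii).

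Suppose now that $\fg$ is semisimple and $\fh$ parabolic. We have $\sigma=n$. After complexifying if necessary, $\fh$ is a sum of proper parabolic subalgebras of the simple ideals of $\fg$. Apply Lemma~\ref{parabolic} to a maximal parabolic subalgebra containing each of them. It follows that there is only one simple ideal, that $\fh$ is maximal, and that the pair belongs to one of the three families. The real pairs in these families are those of $\fsl(n+1,\R)$ and $\fsp(n+1,\R)$ on $\R P^n$, and of $\fso(a,b)$ on null lines, where $a+b=n+2$ and $a\geq b\geq1$.

For the symplectic algebra, $n\geq3$. Take $(n+1)/2<n$ lines spanning a Lagrangian subspace. Their stabilizer preserves a complete isotropic flag, so it is solvable.

For the orthogonal algebra, complex or with $b\geq2$, let $v$ be a null vector. Then $v^\perp$ is spanned by null vectors. Choose $n-1$ independent ones, $v$ among them, and let $S$ be their span. The stabilizer of these $n-1$ lines acts diagonally on $S$, and hence on the quotient of the whole space by $S^\perp$, which is dual to $S$. It acts orthogonally on $S^\perp/(S\cap S^\perp)$, which has dimension at most two. So it is solvable.

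Finally, any finite subset of these flag varieties can be moved arbitrarily close to the base point: move it into the open Bruhat cell around that point, and apply the dilations which contract the cell. A further small translation takes its first point to the base point. Hence $q<n$ in the two cases just considered, and only (i) and (iii) remain.
\end{proof}

A transitive algebra of vector fields is determined locally by its effective pair, so this gives the exceptions in Theorem~\ref{main}. It remains to see that they are true exceptions, and not only for the reduction method.

In cases (i)--(iii), any $n-1$ points have non-solvable isotropy algebra. In (i) they span a subspace of $\R^{n+1}$ of codimension at least two, and in (ii) an affine subspace of $\R^n$ of codimension at least two. In both cases they are fixed by a copy of $\fsl(2,\R)$. In (iii) they are null lines orthogonal to a definite three-dimensional subspace, so they are fixed by a copy of $\fso(3)$.

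Let $G$ now be the corresponding complex linear algebraic group, acting faithfully on the complexified space. Take real analytic coefficients $b_\alpha$ which are differentially algebraically independent, and let $F$ be the differential field they generate over $\C(t)$. Then $\dot gg^{-1}=a(t)$ is the generic equation of $G$, and $F(g)$ is a Picard--Vessiot extension of $F$ with group $G$, acting by right translations \cite{Gol,Kol}.

The solutions $g(t)x_1,\dots,g(t)x_m$ generate the fixed field of the stabilizer of $x_1,\dots,x_m$. Some finite set of points has trivial stabilizer, so finitely many solutions generate $F(g)$. By Kolchin's theorem, a Picard--Vessiot extension lies in a Liouvillian one if and only if the identity component of its group is solvable. Hence the general solution is not Liouvillian over $F$ and any $n-1$ solutions. This completes the proof of Theorem~\ref{main}. The same argument shows that $n$ cannot be lowered in Theorem~\ref{general}.

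\section{Systems which are not of Lie type}\label{nonlie}

\subsection{Preliminary concepts}

We use the model theory of differentially closed fields. Here $\acl(A)$ is the algebraic closure of the differential field generated by $A$. Independence means algebraic independence of the differential fields generated, and types over algebraically closed fields are stationary. The field $C$ is algebraically closed of cardinality $2^{\aleph_0}$, so we may identify it with $\C$ as an abstract field.

Let $A$ be a countable algebraically closed differential subfield. A type $\tp(a/A)$ is \emph{internal} if $a$ is rational over $BC$ for some differential field $B\supset A$ independent from $a$ over $A$. It is \emph{non-orthogonal} to $C$ if, for some such $B$, the tuple $a$ depends on $C$ over $B$. Internality is preserved by forming tuples and differential rational functions, by extending the base, and by passing from a non-forking extension of a type to the type itself. We need three standard facts, see \cite[Chaps.~1 and 7]{Pil} and \cite[Chap.~VI]{Kol}.

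\begin{itemize}
\item[(F1)] If $\tp(a/A)$ is non-orthogonal to $C$, the differential field $A\langle a\rangle$ contains a tuple $z\notin A$ whose type over $A$ is internal.
\item[(F2)] The realizations of an internal type over $A$ generate a strongly normal extension $E$ of $AC$, and finitely many of them are enough. Its Galois group is an algebraic group over $C$. This group and its action on the realizations are definable over $A$ (the binding group theorem). The Galois correspondence holds, and for a differential field $F$ with $AC\subset F\subset\cU$, the extension $EF/F$ is strongly normal with group $\Gal(E/E\cap F)$.
\item[(F3)] The canonical base of $\tp(a/A)$ is generated by a finite tuple $D$ of $A$. The tuple $a$ is independent from $A$ over $D$, and $D$ is differentially rational in finitely many realizations of $\tp(a/A)$ which are independent over $A$.
\end{itemize}

These Galois groups need not be linear. Recall that an algebraic group is \emph{anti-affine} if it has only constant regular functions. Such a group is connected, and is central in any connected algebraic group containing it. Every algebraic group $G$ has a largest anti-affine subgroup $G_{\rm ant}$, and $G/G_{\rm ant}$ is linear \cite{Bri}. Put
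$$
\rho(G)=G_{\rm ant}\cdot D^\infty(G^0)\,,
$$
where $D^\infty(G^0)$ is the last term of the derived series of the identity component. This is the smallest normal subgroup of $G^0$ with solvable linear quotient. The operation $\rho$ is monotone and idempotent. We call $G$ \emph{residual} if $\rho(G)=G$.

\begin{lemma}\label{liou}
Let $E/F$ be strongly normal, with $C\subset F\subset E\subset\cU$. Then $\Gal(E\cL(F)/\cL(F))=\rho(\Gal(E/F))$. In particular, $E\subset\cL(F)$ if and only if this group is trivial.
\end{lemma}

\begin{proof}
Let $G=\Gal(E/F)$. The fixed field of $\rho(G)$ lies in $\cL(F)$ by Kolchin's theorem, which gives one inclusion. For the other, $\cL(F)$ is a union of towers whose steps are finite Galois extensions, primitives, or exponentials of primitives. Each step replaces the group of $E$ by a normal subgroup with finite or commutative linear quotient, and this subgroup still contains $\rho(G)$.
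\end{proof}

\begin{lemma}\label{rigid}
Let $G$ be the Galois group of an internal type over $A$.

{\rm(a)} Every residual normal subgroup of $G^0$ is invariant under conjugation by $\Aut(\cU/A)$.

{\rm(b)} If $P\subset G$ is residual, its normal closure $N$ in $G^0$ is residual, and no proper closed normal subgroup of $N$ contains $P$.
\end{lemma}

\begin{proof}
(a) A residual normal subgroup is the product of a connected perfect normal subgroup and an anti-affine one. A perfect ideal of a Lie algebra is generated, as an ideal, by its intersection with a fixed Levi subalgebra. So there are finitely many choices for the first factor. An anti-affine subgroup is the anti-affine part of the inverse image of its image in the largest Abelian variety quotient of $G^0$. An Abelian variety has countably many Abelian subvarieties, so there are countably many choices for the second factor.

These countably many definable subgroups are permuted by $\Aut(\cU/A)$. By saturation each has a finite orbit, and so it is defined over $\acl(A)=A$.

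(b) The anti-affine part of $P$ is central, so we need only consider its perfect part, with Lie algebra $\mathfrak p$. Let $\mathfrak n$ be the ideal of $\fg$ generated by $\mathfrak p$, and $\mathfrak n'$ the ideal of $\mathfrak n$ generated by $\mathfrak p$. Both are perfect, so $N$ is residual. Also,
$$
[\fg,\mathfrak n']\subset[[\fg,\mathfrak n'],\mathfrak n']\subset[\mathfrak n,\mathfrak n']\subset\mathfrak n'\,,
$$
whence $\mathfrak n'=\mathfrak n$.
\end{proof}

\subsection{Proof of Theorem~\ref{general}}

We may suppose that $K$ is algebraically closed. Let $x\in\cL(K)$ be a solution generic over $K$, that is, independent from $K$ over $k$.

\medskip\noindent\emph{Step 1: a tower of internal types.}
We claim that there are fields
$$
k=k_0\subsetneq k_1\subsetneq\dots\subsetneq k_s=\acl(k,x)\,,\qquad k_i=\acl(k_{i-1},z_i)\,,
$$
with $p_i=\tp(z_i/k_{i-1})$ internal. By (F1), it is enough to see that $\tp(x/k_{i-1})$ is non-orthogonal to $C$ as long as $x\notin k_{i-1}$.

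The tuple $x$ is independent from $K$ over $k_{i-1}$. It lies in a finite tower over $\acl(K,k_{i-1})$ with steps $F\subset\acl(F,y)$, where $\dot y\in F$ or $\dot y/y\in F$. Consider the first step at which $x$ ceases to be independent. Let $y^*$ be a conjugate of $y$ over $F$, independent from $x,y$ over $F$. Then $x$ is independent from $F\langle y^*\rangle$ over $k_{i-1}$, and depends over $F\langle y^*\rangle$ on the constant $y-y^*$ or $y/y^*$. This proves the claim.

Let $d_i$ be the transcendence degree of $k_i/k_{i-1}$, so that $\sum d_i=n$. Let $E_i/k_{i-1}C$ be the extension generated by the realizations of $p_i$, and $G_i$ its group.

\medskip\noindent\emph{Step 2: choice of the particular solutions.}
The orbit $G_i^0z_i$ has dimension at most $d_i$. Let $J$ be the kernel of the action of $G_i^0$ on it. The group $\rho(J)$ fixes $z_i$. By Lemma~\ref{rigid}(a) it fixes every realization of $p_i$, so it is trivial. In particular, the pair formed by the Lie algebras of $G_i^0$ and of the stabilizer of $z_i$ has solvable core.

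Let $q_i$ be the invariant $q$ of this pair. We have $q_i\leq d_i$, by Proposition~\ref{chain} if the orbit is not a point, and trivially if it is. There are then $q_i$ points $z_{i1}=z_i,z_{i2},\dots$ of the orbit whose stabilizer $S$ in $G_i^0$ has solvable Lie algebra. The group $S_{\rm ant}$ is central and fixes $z_i$, so it lies in $\rho(J)$. Hence $\rho(S)$ is trivial, and by Lemma~\ref{liou}, $E_i\subset\cL(k_{i-1},z_{i1},\dots,z_{iq_i})$.

For $j\geq2$, let $x_{ij}$ be the image of $x$ under an automorphism of $\cU$ over $k_{i-1}$ which takes $z_i$ to $z_{ij}$. It is a generic solution, and $z_{ij}\in\acl(k,x_{ij})$. Let $B$ be the differential field generated over $k$ by $x$ and the $x_{ij}$. The number of these solutions is
\begin{equation}
1+\sum_{i=1}^s(q_i-1)\leq n-s+1\leq n\,,\label{count}
\end{equation}
and we have
\begin{equation}
E_i\subset\cL(B)\,,\qquad i=1,\dots,s\,.\label{inB}
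\end{equation}
So far this concerns only the tower of the particular solution $x$. Another generic solution has a different tower, whose equations have different coefficients. The next two steps show that $B$ serves for all of them.

\medskip\noindent\emph{Step 3: replacing $K$ by a strongly normal extension.}
Choose finitely many realizations of $p_i$ generating $E_i$. After an automorphism over $k_{i-1}$, they are independent from $K$ over $k_{i-1}$. Each is then conjugate to $z_i$ over $Kk_{i-1}$, so it lies in $\cL(K)$. Thus $E_i\subset\cL(K)$. Put $F_i=E_i\cap Kk_{i-1}C$. By (F2) and Lemma~\ref{liou}, $E_i\subset\cL(F_i)$.

Take finite tuples $a,b,c$ such that $k_{i-1}=\acl(k,a)$, $F_i=k_{i-1}C(b)$, the entries of $c$ are constants, and $b\in\acl(K,a,c)$. The type of $(b,c)$ over $k_{i-1}$ is internal. We apply a standard canonical base argument. Let $D_i\subset K$ be the canonical base of $\tp(a,b,c/K)$. By (F3), $b\in\acl(k,D_i,a,c)$, so that $E_i\subset\cL(k_{i-1},D_i)$.

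Moreover, $D_i$ is differentially rational in finitely many realizations $(a_j,b_j,c_j)$ of this type, independent over $K$. The type of each $(b_j,c_j)$ over $\acl(k,a_j)$ is internal, and hence so is that of $D_i$ over $\acl(k,a_1,a_2,\dots)$. But $(a_1,a_2,\dots)$ is independent from $K$, and so from $D_i$, over $k$. Therefore $\tp(D_i/k)$ is internal.

Let $\Omega/kC$ be the extension generated by the realizations of $\tp(D_1,\dots,D_s/k)$, and let $\Gamma$ be its group. We have shown that
\begin{equation}
E_i\subset\cL(\Omega\,k_{i-1})\,,\qquad i=1,\dots,s\,.\label{inO}
\end{equation}

\medskip\noindent\emph{Step 4: passing to all generic solutions.}
By Lemma~\ref{liou}, the subgroup $P=\Gal(\Omega\cL(B)/\cL(B))$ of $\Gamma$ is residual. Let $N$ be its normal closure in $\Gamma^0$, and put $\Lambda=\cL(\Omega^N)$. Since $P\subset N$, we have $\Lambda\subset\cL(B)$. By Lemma~\ref{rigid}, $\Lambda$ is invariant under $\Aut(\cU/k)$. By Lemma~\ref{liou}, $\Gal(\Omega\Lambda/\Lambda)=N$.

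We show by induction that $k_i\subset\Lambda$. Suppose that $k_{i-1}\subset\Lambda$, and consider the field
$$
T=E_i\Lambda\cap\Omega\Lambda\,.
$$
Every element of $N$ extends to an automorphism of the strongly normal extension $E_i\Omega\Lambda/\Lambda$, and this automorphism preserves $E_i\Lambda$. So $T$ is stable under $N$, and is the fixed field of a closed normal subgroup of $N$. By (\ref{inB}), $T\subset\cL(B)$, so this subgroup contains $P$. By Lemma~\ref{rigid}(b) it is $N$. Hence $T=\Lambda$, and
$$
\Gal(E_i\Lambda/\Lambda)=\Gal(E_i\Omega\Lambda/\Omega\Lambda)\,.
$$
By (\ref{inO}) and Lemma~\ref{liou}, $\rho$ of this group is trivial. The same lemma then gives $E_i\subset\cL(\Lambda)=\Lambda$, and so $k_i\subset\Lambda$.

We conclude that $x\in\Lambda$. All generic solutions are conjugate to $x$ over $k$, and $\Lambda$ is invariant, so they all belong to $\Lambda\subset\cL(B)$. With (\ref{count}), this proves the first assertion.

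\medskip\noindent\emph{Step 5: the case of $n$ solutions.}
Suppose that $n\geq2$ and that the number of solutions in (\ref{count}) is $n$. Then $s=1$ and $q_1=n$, so the orbit of $z_1$ has dimension $n$. By Proposition~\ref{list}, the effective quotient of the pair of Step 2 is projective or affine. The adjoint action on this quotient maps $G_1^0$ onto a subgroup $G'$ of $PGL(n+1,C)$. The stabilizer of $z_1$ in $G_1^0$ has the same identity component as the stabilizer of a point $o$ of projective space.

Let $F$ be the algebraic closure of $kC$. The group of $E_1F/F$ is $G_1^0$, and the subextension with group $G'$ is a Picard--Vessiot extension. Since $F$ is algebraically closed, its torsor is trivial. Thus it has the form $F(g)$, where $g$ is a point of $G'$ on which the Galois group acts by right translations. Then $g\,o$ solves the projective Riccati equation with matrix $\dot gg^{-1}$, whose entries are in $F$. By the Galois correspondence, $g\,o$ is interalgebraic over $F$ with $z_1$, and hence with $x$. \qed

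\section{Illustrative examples}

\begin{example}\label{nongeneric}
Take coordinates $(u,y)\in\R\times\R^2$ and consider
$$
\dot u=b(t)\,,\qquad \dot y=A(t)y+\sum_{j=0}^Nc_j(t)u^j\,,
$$
with $A(t)\in\fsl(2,\R)$ and $c_j(t)\in\R^2$. This is a transitive Lie system with $n=3$ and $r=2N+6$. Given $N+1$ points $(u_i,y_i)$ with distinct $u_i$, choose a vector polynomial $Q$ of degree at most $N$ with $Q(u_i)=y_i$. The vector fields $A(y-Q(u))\cdot\partial_y$, with $A\in\fsl(2,\R)$, vanish at all these points and form a copy of $\fsl(2,\R)$. So $N+1$ generic solutions do not reduce the system to a solvable algebra, and $N$ is arbitrary. Two different solutions with the same $u$ do, since their difference solves $\dot y=A(t)y$. Adding further coordinates subject to translations gives examples for every $n\geq3$.
\end{example}

\begin{example}
Let $u$ satisfy a Riccati equation, and let
$$
\dot y=A(t)y+f(t,u)\,,\qquad y=(y_1,\dots,y_{n-1})\,,
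$$
with $f$ rational in $u$. If $f$ has a pole which moves with $t$, for instance at $u=t$, the vector fields of the system at the different times span an infinite-dimensional space. So it is not a Lie system. Theorem~\ref{general} applies nevertheless, with $K$ generated by one solution of the Riccati equation and a fundamental matrix of $\dot y=A(t)y$.
\end{example}

\section{Comments and directions for further research}

The points in Theorem~\ref{main} depend only on the Lie algebra. The bound therefore holds as well for the Lie systems of partial differential equations of \cite[Section 2.7]{Ram}, by the reduction theorem given there.

In Theorem~\ref{general} the quadratures are taken with respect to the independent variable, with the constants of integration as parameters. We have not treated the wider notion of integrability in which one only asks for Liouvillian first integrals. It would also be interesting to have an effective way of finding the relations among the $n$ solutions of that theorem, which in general cannot be chosen independent.

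\begin{thebibliography}{99}\small
\bibitem{AHW} R.L. Anderson, J. Harnad and P. Winternitz, Systems of ordinary differential equations with nonlinear superposition principles, \emph{Physica D} {\bf 4} (1982), 164--182.
\bibitem{BM} D. Bl\'azquez-Sanz and J.J. Morales-Ruiz, Lie's reduction method and differential Galois theory in the complex analytic context, arXiv:0901.4479.
\bibitem{Bki} N. Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 7--9}, Springer, 2005.
\bibitem{Bou} M. Boutin, On orbit dimensions under a simultaneous Lie group action on $n$ copies of a manifold, \emph{J. Lie Theory} {\bf 12} (2002), 191--203.
\bibitem{Bri} M. Brion, Anti-affine algebraic groups, \emph{J. Algebra} {\bf 321} (2009), 934--952.
\bibitem{BGS} T.C. Burness, R.M. Guralnick and J. Saxl, On base sizes for algebraic groups, \emph{J. Eur. Math. Soc.} {\bf 19} (2017), 2269--2341.
\bibitem{CGM} J.F. Cari\~nena, J. Grabowski and G. Marmo, Superposition rules, Lie theorem, and partial differential equations, \emph{Rep. Math. Phys.} {\bf 60} (2007), 237--258.
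\bibitem{CGR} J.F. Cari\~nena, J. Grabowski and A. Ramos, Reduction of time-dependent systems admitting a superposition principle, \emph{Acta Appl. Math.} {\bf 66} (2001), 67--87.
\bibitem{DGK} L. Danzer, B. Gr\"unbaum and V. Klee, Helly's theorem and its relatives, \emph{Proc. Sympos. Pure Math.} {\bf 7} (1963), 101--180.
\bibitem{FLLN} J. Freitag, O. Le\'on S\'anchez, W. Li and J. Nagloo, On the number of independent solutions of algebraic differential equations, with an appendix by M.F. Singer, arXiv:2603.12387.
\bibitem{FM} J. Freitag and R. Moosa, Bounding nonminimality and a conjecture of Borovik--Cherlin, arXiv:2106.02537.
\bibitem{Gol} L. Goldman, Specialization and Picard--Vessiot theory, \emph{Trans. Amer. Math. Soc.} {\bf 85} (1957), 327--356.
\bibitem{Kol} E.R. Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, 1973.
\bibitem{Pil} A. Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.
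\bibitem{Ram} A. Ramos, \emph{Sistemas de Lie y sus aplicaciones en F\'{\i}sica y Teor\'{\i}a de Control}, Ph.D. thesis, Universidad de Zaragoza, 2002, arXiv:1106.3775.
\bibitem{SW} S. Shnider and P. Winternitz, Classification of systems of nonlinear ordinary differential equations with superposition principles, \emph{J. Math. Phys.} {\bf 25} (1984), 3155--3165.
\bibitem{Thu} W.P. Thurston, A generalization of the Reeb stability theorem, \emph{Topology} {\bf 13} (1974), 347--352.
\bibitem{WN} J. Wei and E. Norman, On global representations of the solutions of linear differential equations as a product of exponentials, \emph{Proc. Amer. Math. Soc.} {\bf 15} (1964), 327--334.
\end{thebibliography}

\end{document}
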